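# Chaos and the Largest Step Response of the Noisy Nonisochronous Hopf Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonisochronous Hopf oscillator has been proposed to detect force steps best where noise makes it chaotic. The analytic support for this proposal comes from a calculation without noise. Here we retain the noise and find the nonlinear step response of a sharply tuned oscillator, whose natural frequency $\Omega_0$ is much larger than its control parameter $\mu$. The result holds in the weak-noise limit, uniformly in the nonisochronicity and in the ratio of force to noise. The largest mean displacement is of order $(\mu/\Omega_0)^{2/3}$ times the oscillation amplitude. It occurs at an explicit value of the nonisochronicity, deep in the chaotic regime. Non-chaotic oscillators reach only order $\mu/\Omega_0$, and the peak predicted at the saddle-node bifurcation is absent. Finally, we find the range of forces over which the best detector is chaotic.

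> Noise spreads the amplitude of an oscillator. If frequency depends on amplitude, noise also spreads the frequency, and a sufficiently wide spread produces chaos. We show that a sharply tuned oscillator responds most strongly to a steady force when this spread reaches down to zero frequency. The spread required is far larger than the one at which chaos begins.

## I. Introduction

Hair bundles of the inner ear oscillate spontaneously and detect signals that are comparable to their own fluctuations [1]. The normal form of the Hopf bifurcation reproduces many features of their response [2]. With noise included, its linear response [3] and the response of its isochronous version to tones [4] have been studied in detail.

Faber and Bozovic proposed that noise-induced chaos improves detection, and supported this with experiments and simulations [5,6]. In Ref. [7] they derived an analytic step response, which peaks where the force creates a saddle-node on invariant circle (SNIC) bifurcation. That calculation omits the noise and slaves the amplitude to the phase. The onset of chaos has since been established rigorously [8–10]. It depends on the product of the noise strength and the square of the nonisochronicity, so a noiseless calculation cannot decide whether the best detector is chaotic.

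In the present work, we decide this question for the stationary response to a step, without linearizing in the force. We first reduce the oscillator to a noisy pendulum with torque. The bistability of this pendulum is well known [11,12], and its low-friction limit without torque was treated rigorously in Ref. [13]. We then bound its response over the whole parameter space and show that the maximum is set by a critical layer. The equation of this layer appears in plasma physics [14], shear flows [15], and galactic dynamics [16], where it is derived formally and solved asymptotically or numerically. Our contributions are the uniform bounds, the proof that the layer governs the response, and the resulting optimum.

## II. Theoretical Model

We consider the oscillator of Ref. [7] under a constant force $f_0>0$:

$$
\frac{dz}{dt}=(\mu+i\omega_0)z-(\alpha+i\beta)|z|^2z+f_0+\eta_x+i\eta_y. \tag{1}
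$$

Here $z=x+iy=re^{i\theta}$, and $x$ is the bundle position. The noises are independent, Gaussian, and white, with correlation $2D\delta(t-t')$. We take $\mu,\alpha,\beta>0$. The limit cycle has radius $r_0=\sqrt{\mu/\alpha}$ and frequency $\Omega_0=\omega_0-\beta r_0^2>0$. As in Ref. [7], we vary $\beta$ at fixed $\Omega_0$ and measure the response by the stationary mean displacement $\langle x\rangle$.

We write the force as $f_0=s\sqrt{\mu D}$, where $s>0$ is arbitrary, and define

$$
\gamma=\frac{2\mu}{\Omega_0},\qquad T=\frac{2\beta^2D}{\alpha\Omega_0^2},\qquad k=\frac{2\beta r_0f_0}{\Omega_0^2}=s\gamma\sqrt{T/2}. \tag{2}
$$

Let $v=(\omega_0-\beta r^2)/\Omega_0$ be the scaled instantaneous frequency, and measure time by $\tau=\Omega_0t$. For weak noise, Eq. (1) becomes

$$
d\theta=v\,d\tau,\qquad dv=[\gamma(1-v)-k\cos\theta]\,d\tau+\sqrt{2\gamma T}\,dW. \tag{3}
$$

Let $X=\langle\cos\theta\rangle$ in the stationary state of Eq. (3). We prove in Appendix A that, for fixed $\mu,\alpha,\Omega_0$, and $s$,

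$$
\lim_{D\to0}\ \sup_{\beta>0}\left|\frac{\langle x\rangle}{r_0}-X\right|=0. \tag{4}
$$

The weak-noise limit therefore commutes with optimization over $\beta$. The rest of the main text concerns this limit. The noiseless SNIC lies at $k=\gamma$, and beyond it the formula of Ref. [7] reduces to $X=\gamma/k$.

Chemnitz and Engel [9] proved that, as $D\to0$ at fixed $T$, the Lyapunov exponent of the unforced oscillator tends to $2\mu\Psi(2T/\gamma^2)$. The function $\Psi$ is negative below a constant $\zeta_*\approx3.54$ and positive above it [8,10]. The oscillator is thus chaotic precisely when

$$
T>T_c=\zeta_*\gamma^2/2. \tag{5}
$$

Below, $C$ and $c_0$ denote positive absolute constants that may change between lines. We write $a\asymp b$ when $a/b$ lies between two such constants.

## III. Response to a Constant-Force Stimulus

Equation (3) has a unique stationary density $\rho(\theta,v)$ with respect to $dv\,d\theta/2\pi$. It is smooth [17], is positive and bounded by the Gaussian estimates of Ref. [18], and has finite moments. An overline denotes an average over $\theta$, and subscripts $v$ and $w$ denote derivatives. Define

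$$
H=\tfrac12v^2+k\sin\theta,\qquad \mathcal B=v\partial_\theta-k\cos\theta\,\partial_v,\qquad \xi=T\partial_v\log\rho+v-1.
$$

Then $\mathcal BH=0$, and the Fokker–Planck equation reads $\mathcal B\rho=\gamma(\rho\xi)_v$. Integration by parts gives, for test functions $\phi$ and $a$,

$$
\gamma\langle\xi\phi_v\rangle=\langle\mathcal B\phi\rangle,\qquad \langle\xi a\rangle=\langle(v-1)a-Ta_v\rangle. \tag{6}
$$

We may take $\phi=\log\rho$, for which $\langle\mathcal B\phi\rangle=0$. To justify this, multiply $\phi$ by the square of a cutoff function of $H/R$ and let $R\to\infty$, using $\langle\log^2\rho\rangle<\infty$.

The choices $\phi=v$, $H$, and $\log\rho$ give $\gamma\langle\xi\rangle=-kX$, $\langle\xi v\rangle=0$, and $\langle\xi\,\partial_v\log\rho\rangle=0$. Therefore

$$
\Delta\equiv\frac{kX}{\gamma}=1-\langle v\rangle=-\langle\xi\rangle=\langle\xi^2\rangle\in[0,1]. \tag{7}
$$

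The last of the three choices also gives $\langle(\partial_v\log\rho)^2\rangle=1/T$, so that

$$
\overline{\sup_v\rho}\le\langle|\partial_v\log\rho|\rangle\le T^{-1/2}. \tag{8}
$$

### A. Response Amplitude

Taking $\phi=\phi(\theta)$ in Eq. (6) shows that $\langle v\,e(\theta)\rangle=0$ whenever $\bar e=0$. For such functions, $\langle\xi e\rangle=-\langle e\rangle$. In particular $X^2\le\Delta$, and Eq. (7) yields

$$
0\le X\le\min(k/\gamma,\ \gamma/k). \tag{9}
$$

The noiseless formula is thus an upper bound on the noisy response.

For a lower bound, we use $\phi=v\cos\theta$ and $a=v\sin\theta$, which give

$$
\gamma\langle\xi\cos\theta\rangle=-\langle v^2\sin\theta\rangle-k\langle\cos^2\theta\rangle,\qquad
\langle v^2\sin\theta\rangle=\langle\xi(v-T)\sin\theta\rangle .
$$

Combining these, we obtain

$$
\frac k2=\Big\langle\xi\Big[\frac k2\cos2\theta-\gamma\cos\theta-(v-T)\sin\theta\Big]\Big\rangle .
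$$

Since $\langle v^2\rangle=\langle v\rangle+T$, we have $\langle(v-T)^2\rangle\le(1+T)^2$. The Cauchy–Schwarz inequality then gives

$$
X\ge\frac{\gamma k}{(k+2\gamma+2T+2)^2}. \tag{10}
$$

A sharper upper bound requires an analysis of the angular nullcline, $v=0$. Near it, the force traps the phase within a band of width $\sqrt k$, while noise acts across a band of width $\delta=(\gamma T)^{1/3}$. Let $\kappa=k/\delta^2$. We show in Appendices B and C that, for all $\gamma\le1$ and all $k,T>0$,

$$
X\le C\gamma\min(k,k^{-1})+C\gamma^{2/3}\,T^{-5/6}e^{-c_0/T}\min(\kappa,\kappa^{-1/2}). \tag{11}
$$

The second term can be evaluated sharply. Consider the critical-layer problem [14–16]

$$
w\,\partial_\theta G-\kappa\cos\theta\,G_w=G_{ww},\qquad \int\overline{(G_w-1)^2}\,dw<\infty, \tag{12}
$$

for $G$ periodic in $\theta$ and $w\in\mathbb R$. We prove in Appendix D that it has a solution, unique up to a constant. The function

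$$
\mathcal R(\kappa)=\frac1\kappa\int\overline{(G_w-1)^2}\,dw
$$

is continuous, positive, and at most $C\min(\kappa,\kappa^{-1/2})$. Our main result, proved in the same appendix, is

$$
\boxed{\,X=\gamma^{2/3}\left[\frac{T^{-5/6}e^{-1/(2T)}}{\sqrt{2\pi}}\,\mathcal R(\kappa)+o(1)\right]\,} \tag{13}
$$

**as $\gamma\to0$, uniformly over all $k>0$ and $T>0$.**

### B. Optimal Detector

The variables $T$ and $\kappa$ can be set independently through $\beta$ and $s$. The factor $T^{-5/6}e^{-1/(2T)}$ has its only maximum at $T=3/5$, and $\mathcal R$ attains its maximum on a compact subset of $(0,\infty)$. Because Eq. (13) is uniform, the largest possible response satisfies

$$
\sup_{k,T}X\sim\frac{\max\mathcal R}{\sqrt{2\pi}}\left(\frac5{3e}\right)^{5/6}\left(\frac{2\mu}{\Omega_0}\right)^{2/3}. \tag{14}
$$

Any family of detectors that asymptotically attains this value has $T\to3/5$ and $\kappa\asymp1$. In the original variables,

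$$
\beta^2\sim\frac{3\alpha\Omega_0^2}{10D},\qquad f_0\asymp\sqrt{\mu D}\left(\frac{\Omega_0}{\mu}\right)^{1/3}. \tag{15}
$$

Since $T_c\to0$, these detectors are chaotic. Their nonisochronicity exceeds the threshold for chaos by a factor of order $\Omega_0/\mu$.

When $\gamma$ is bounded away from zero, Eq. (10) with $k=T=\gamma$ bounds the supremum from below. Hence $\sup X\asymp\min(1,\gamma^{2/3})$ for every $\gamma$.

### C. Non-chaotic Response

Suppose $\gamma\le1$. For $T\le2$, which includes all $T\le T_c$, Eq. (10) gives $X\ge\gamma\min(k,k^{-1})/81$.

For $T\le T_c$, the second term of Eq. (11) is at most $CkT^{-3/2}e^{-c_0/T}\le Ck\sqrt T\le C\gamma k$. Using Eq. (9) when $k\ge1$, we find an absolute constant $C_1$ such that

$$
\frac{\gamma}{81}\min(k,k^{-1})\le X\le C_1\gamma\min(k,k^{-1})\qquad(T\le T_c). \tag{16}
$$

The largest non-chaotic response is therefore of order $\mu/\Omega_0$, however strong the step is relative to the noise. It falls short of Eq. (14) by a factor of order $(\Omega_0/\mu)^{1/3}$. At the noiseless SNIC, Eq. (16) gives $X\asymp\gamma^2$ in place of $X=1$.

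We can also compare detectors at a fixed force. At the onset of chaos, $k$ equals $k_c=\sqrt{\zeta_*}\,s\gamma^2/2$. Set $L=162C_1$ and assume $\gamma\le1/L$.

If $k_c\le1/L$, every non-chaotic detector has $X\le C_1\gamma k_c$. A detector with $L$ times the threshold value of $\beta$ has $T\le2$ and $k=Lk_c\le1$. It achieves $X\ge2C_1\gamma k_c$, so the best detector is chaotic.

If $k_c\ge162$, every chaotic detector has $X\le\gamma/162$ by Eq. (9). The non-chaotic detector with $k=1$ achieves at least twice this value.

Thus the best detector is chaotic for all forces below a constant multiple of

$$
f_\times=\Omega_0^2\sqrt{D/\mu^3}, \tag{17}
$$

and non-chaotic for all forces above a larger constant multiple.

### D. Temporal Resolution

Let the step begin at $\tau=0$, with Eq. (3) in its unforced stationary state. Let $\theta^0$ be the unforced path driven by the same noise, and set $K(u)=(1-e^{-\gamma u})/\gamma$. Then

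$$
\theta(\tau)-\theta^0(\tau)=-k\int_0^\tau K(\tau-u)\cos\theta(u)\,du,
$$

which is at most $k\tau^2/2$ in magnitude. The initial phase is uniform, and increments of $\theta^0$ over a time $u$ are Gaussian with mean $u$ and variance $2T\int_0^uK$. A Taylor expansion gives

$$
\langle\cos\theta(\tau)\rangle=\frac k2\int_0^\tau K(u)\sin u\;e^{-T\int_0^uK}\,du+O(k^2\tau^4). \tag{18}
$$

At the optimum, $k\asymp\gamma^{2/3}$ and $T\to3/5$. Setting $\tau=\pi$ shows that the response reaches a fixed fraction of Eq. (14) within half a cycle.

For comparison, the Jacobian at a noiseless fixed point of Eq. (3) has trace $-\gamma$. Relaxation onto that point has a time constant of at least $1/\mu$ in the original units, for every $\beta$.

## IV. Discussion

We have shown that the largest step response of a sharply tuned Hopf oscillator is reached only in the chaotic regime. This confirms the central proposal of Ref. [7] with the noise included, but it changes the location and height of the optimum. The force creates a stable fixed point at the saddle-node, but a sharply tuned oscillator spends almost no time there. The largest response comes from trajectories that noise carries to the nullcline. It occurs when the standard deviation of the unforced frequency is $\sqrt{3/5}\,\Omega_0$.

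The limit $D\to0$ is taken first, with the force measured in units of the noise. Equations (13)–(15) further require $\Omega_0\gg\mu$, so they do not locate the optimum for the value $\Omega_0=\mu$ used in the figures of Ref. [7]. We have no closed form for $\max\mathcal R$, and Eq. (18) gives a rise time but not a settling time. The results concern the bundle position $x$ and not the internal variable $y$.

Finally, the Lyapunov exponent does not enter the derivation of Eq. (13). Chaos accompanies the best response because both are controlled by $\beta^2D$, and the optimum lies far beyond the threshold for chaos.

## Appendix A: Weak-Noise Limit

We identify planar vectors with complex numbers. Let $c=\beta/\alpha$ and $V=\alpha(r^2-r_0^2)^2/4$. The drift of Eq. (1) is $B-\nabla V$, where $B=i(\Omega_0z-c\nabla V)+f_0$ is divergence free.

Let $\varrho$ be the stationary density and $\Xi=D\nabla\log\varrho+\nabla V$. Stationarity reads $\langle\Xi\cdot\nabla\phi\rangle=\langle B\cdot\nabla\phi\rangle$. The drift is square integrable, so $\nabla\log\varrho$ is an $L^2(\varrho)$ limit of gradients of test functions [19]. We may therefore take $\phi=\log\varrho$.

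The choices $\phi=\log\varrho$, $V$, $z$, and $r^2/2$ give

$$
\langle|\Xi|^2\rangle=\langle\Xi\cdot\nabla V\rangle=f_0\,\mathrm{Re}\langle\Xi\rangle,\qquad
(1+ic)\langle\Xi\rangle=i\Omega_0\langle z\rangle+f_0,\qquad
\langle\Xi\cdot z\rangle=f_0\langle x\rangle .
$$

In particular $|\langle\Xi\rangle|\le f_0$. The function $\phi=cV-\Omega_0r^2/2+f_0y$ satisfies $B\cdot\nabla\phi=0$, which gives $c\langle|\Xi|^2\rangle=\langle\Xi\cdot(\Omega_0z-if_0)\rangle$. Writing $r_*=\langle r^2\rangle^{1/2}$, we obtain at every noise level

$$
|\langle x\rangle|\le\min\left\{\frac{\sqrt{1+c^2}\,f_0}{\Omega_0},\ \frac{r_*(\Omega_0r_*+f_0)}{cf_0}\right\}. \tag{A1}
$$

The net flux through each circle vanishes, so $|D\,\partial_r\log\bar\varrho+\partial_rV|\le f_0$. Also $V\ge\mu(r-r_0)^2/4$ and $f_0=s\sqrt{\mu D}$. Hence $(r-r_0)/\sqrt D$ has Gaussian tails, uniformly in $\beta$ and in small $D$.

To prove Eq. (4), it suffices to consider sequences with $D\to0$ along which $T$ has a limit in $[0,\infty]$. Note that $cf_0/(\Omega_0r_0)=k/\gamma=s\sqrt{T/2}$. If the limit is $0$ or $\infty$, both $\langle x\rangle$ and $X$ tend to zero by Eqs. (A1) and (9).

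Otherwise, $v$ is tight and $c\to\infty$. By Itô's formula, the generator of $(\theta,v)$ in the time $\tau$ is

$$
\Big(v-\frac{f_0\sin\theta}{\Omega_0r}\Big)\partial_\theta+\frac{D}{\Omega_0r^2}\partial_\theta^2+\Big[\frac{r^2}{r_0^2}\gamma(1-v)-\frac r{r_0}k\cos\theta-\frac{4\beta D}{\Omega_0^2}\Big]\partial_v+\frac{r^2}{r_0^2}\gamma T\,\partial_v^2,
$$

where $r^2/r_0^2=1+(1-v)\Omega_0/(c\mu)$. Its coefficients converge locally uniformly to those of Eq. (3). Every weak limit of the stationary laws therefore solves the stationary Fokker–Planck equation of Eq. (3). Such a solution is invariant [20], and hence unique.

The same argument, with $\langle v^2\rangle\le1+T$, shows that $X$ is continuous in $(k,T)$. This proves Eq. (4).

## Appendix B: Population of the Nullcline

Set $E=10^{-3}$, $k_0=E/5$, and $v_0=\sqrt{2E}$. We prove that, for $\gamma\le1$, $k\le k_0$, and $|v|\le v_0$,

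$$
\bar\rho(v)\le CT^{-1/2}e^{-c_0/T}. \tag{B1}
$$

For $T\ge1$ this follows from Eq. (8), so assume $T\le1$. Define

$$
\mathcal U=\{v>0,\ H>k\},\qquad \mathcal A=\mathcal U\cap\{H<4E\},\qquad \epsilon=e^{-1/(52T)},
$$

and let $p$ be the probability of $\mathcal A$.

*Slow forward rotations are rare.* Let $\varphi$ be Lipschitz and compactly supported in $(k,\infty)$. Apply Eq. (6) with $\phi=1_{\mathcal U}\int_k^H\varphi$, for which $\mathcal B\phi=0$. Writing $\varphi=\varphi_0(H)e^{-H/T}$, we find

$$
\big\langle1_{\mathcal U}\,e^{-H/T}\big[(v-2v^2+T)\varphi_0+Tv^2\varphi_0'\big]\big\rangle=0 .
$$

Let $\varphi_0$ rise monotonically from $0$ to $1$ just above $H=k$, stay at $1$ until $H=1/12$, and fall linearly to $0$ at $H=1/10$. On its support $0<v<1/2$, so the only negative contribution comes from the falling part. Sharpening the rise gives

$$
p\le15\,e^{-(1/12-4E)/T}\le15\,\epsilon^4 .
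$$

*The current near the nullcline is small.* Suppose that $\chi$ is bounded, $\mathcal B\chi=0$, and $\chi_v$ is bounded by $C$ and supported in $\mathcal A$. The current $j_\chi(\theta)=\int\chi v\rho\,dv$ satisfies $j_\chi'=-\gamma\int\rho\,\xi\chi_v\,dv$. By Eq. (7), it varies by at most $C\sqrt p\le C\epsilon^2$ around the circle.

First let $\chi$ be a smooth bump function of $H$, supported in $\mathcal U\cap\{E<H<4E\}$ and equal to $1$ on $\mathcal A_1=\mathcal U\cap\{2E\le H\le3E\}$. Its mean current is at most $Cp$, and $v\ge\sqrt E$ on $\mathcal A_1$. Hence $\int1_{\mathcal A_1}\rho\,dv\le C\epsilon^2$ at each $\theta$.

Equation (8) then gives $\int_{\mathcal A_1}\rho^2\le C\epsilon^2T^{-1/2}$, while $\int_{\mathcal A_1}\sqrt\rho\le C\sqrt p$. Set $h=\rho e^{H/T}$. Using $\rho\log^2\rho\le C(\sqrt\rho+\rho^2)$, we obtain

$$
\langle1_{\mathcal A_1}(T\log h)^2\rangle\le C\epsilon^2 . \tag{B2}
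$$

From now on, let $\chi=1$ outside $\mathcal U$. On $\mathcal U$, let it be a smooth function of $H$ that decreases from $1$ for $H\le2E$ to $0$ for $H\ge3E$.

Average $j_\chi$ over the window $|\theta-\pi/2|<\epsilon^2$ around the saddle. A point of this window with $\chi v>0$ either lies in $\mathcal A$ or has $H\le k$. In the second case $v\le\epsilon^2$. By Eq. (8),

$$
\langle\chi v\rangle\le C\epsilon^{-2}\big(p+\epsilon^4T^{-1/2}\big)+C\epsilon^2\le C\epsilon . \tag{B3}
$$

*The density near the nullcline is small.* Note that $T\partial_v\log h=\xi+1$. Equation (6) with $\phi=\chi T\log h$, together with Eq. (B2), gives

$$
\langle\chi\,\xi(\xi+1)\rangle=-\langle\xi\chi_v\,T\log h\rangle\le C\epsilon .
$$

By Eq. (B3), $\langle\chi(\xi+1)\rangle=\langle\chi v-T\chi_v\rangle\le C\epsilon$. Adding these yields $\langle\chi(\xi+1)^2\rangle\le C\epsilon$.

On the strip $|v|\le v_0$ we have $\chi=1$, and $H$ varies by at most $2E$. The part $\sqrt E\le v\le v_0$ lies in $\mathcal A$. Integrating $\partial_v\sqrt h=\sqrt h\,(\xi+1)/(2T)$ from that part gives

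$$
\sup_{|v|\le v_0}h\le C\int_{\sqrt E}^{v_0}h\,dv+\frac C{T^2}\int_{-v_0}^{v_0}h(\xi+1)^2\,dv .
$$

Averaging over $\theta$, we find $\bar\rho(v)\le Ce^{2E/T}(p+\epsilon/T^2)$. Since $2E<1/52$, this proves Eq. (B1).

## Appendix C: Upper Bound on the Response

For $k>k_0$, Eq. (11) follows from Eq. (9). Assume $k\le k_0$. As is usual in low-friction theory [11,13], we use a test function that is constant along the orbits of $H$.

Fix a smooth $\sigma:\mathbb R\to[0,1]$ that equals $0$ below $2$ and $1$ above $3$. For $\ell\ge\sqrt k$, define

$$
\Phi=\mathrm{sgn}(v)\int_0^H\frac{\sigma(u/\ell^2)}{\sqrt{2u}}\,du,\qquad
\psi=1-\Phi_v,\qquad \psi_0=1-\sigma\!\left(\frac{v^2}{2\ell^2}\right).
$$

The function $\Phi$ vanishes for $H\le2\ell^2$, is smooth, and satisfies $\mathcal B\Phi=0$. The function $\psi_0$ is the value of $\psi$ at $k=0$, and is supported in $|v|\le3\ell$. Equations (6) and (7), together with the mean value theorem in $H$, give

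$$
\Delta=-\langle\xi\psi\rangle,\qquad |\psi-\psi_0|\le\frac{Ck}{v^2+\ell^2}. \tag{C1}
$$

Choose $\ell=\max(\sqrt k,\delta)$. If $\ell=\sqrt k$, then $|\psi|\le Ck/(v^2+\ell^2)$, and the Cauchy–Schwarz inequality gives

$$
\Delta\le Ck^2\big\langle(v^2+\ell^2)^{-2}\big\rangle . \tag{C2}
$$

If $\ell=\delta$, we must also estimate $-\langle\xi\psi_0\rangle$, which equals $(k/\gamma)\langle\psi_0\cos\theta\rangle$ by Eq. (6). Set

$$
a=-v\psi_0/T,\qquad b=-\psi_0'+(v-1)\psi_0/T,
$$

so that $vb+(v-1)a-Ta'=\psi_0$. Use the first identity of Eq. (6) with $b\sin\theta$, and the second with $a\cos\theta$ and $b\sin\theta\cos\theta$. The result is

$$
\langle\psi_0\cos\theta\rangle=\langle\xi(a\cos\theta+\gamma b'\sin\theta)\rangle+\frac kT\langle(v-1-\xi)\,b\sin\theta\cos\theta\rangle .
$$

Let $N=1+1/T$, and let $P$ be the probability that $|v|\le3\delta$. Since $\delta\le T^{1/3}$, we have

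$$
|a|\le C\delta/T,\qquad |b|\le CN/\delta,\qquad |b'|\le CN/\delta^2 .
$$

Using $\gamma=\delta^3/T$ and $k\le\delta^2$, we find

$$
|\langle\xi\psi_0\rangle|\le CN\left[\frac k{\delta^2}\sqrt{\Delta P}+\frac{k^2(1+\delta)}{\delta^4}P\right].
$$

Thus Eq. (C2) holds with the additional term $CN^2k^2(1+\delta)P/\delta^4$.

If $3\delta>v_0$, then $N\le C$, and this term is at most $Ck^2$. Otherwise, Eq. (B1) bounds $P$, and $N^2$ is absorbed by reducing $c_0$. Applying Eq. (B1) also to the average in Eq. (C2), we obtain in all cases

$$
\Delta\le Ck^2\big(1+T^{-1/2}e^{-c_0/T}\ell^{-3}\big).
$$

Multiplication by $\gamma/k$ gives Eq. (11).

## Appendix D: The Critical Layer

Here $\|\cdot\|$ is the unweighted $L^2$ norm. Take $\gamma\to0$ along a sequence on which $T$ and $\kappa$ have finite positive limits. By Eq. (11), $\Delta\le C'\delta$, where $C'$ may depend on those limits.

*Outer solution.* Let $M(v)=(2\pi T)^{-1/2}e^{-(v-1)^2/(2T)}$ and $u=\sqrt\rho$. Equation (7) states that

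$$
\|(2T\partial_v+v-1)u\|^2=\Delta .
$$

This is the lowering operator of a harmonic oscillator with ground state $\sqrt M$. Write $u=m(\theta)\sqrt M+u_\perp$, with $u_\perp$ orthogonal to $\sqrt M$ at each $\theta$. The spectral gap of the harmonic oscillator gives

$$
\|u_\perp\|+\|vu_\perp\|+\|\partial_vu_\perp\|=O(\sqrt\Delta).
$$

The current $\int v\rho\,dv$ is independent of $\theta$ and equals $1-\Delta$. It also equals $m^2$, up to an error that vanishes in $L^1$. Since $m\ge0$, we have $m\to1$ in $L^2$, and so

$$
\overline{\sup_v|u-\sqrt M|^2}\to0 . \tag{D1}
$$

*Inner solution.* Put $v=\delta w$, and let $M_0$ be the limit of $M(0)$. In the variables $(\theta,w)$, the squared norm of $u\xi$ is $\Delta/\delta$, which is bounded. Along a subsequence, $u\xi$ converges weakly in $L^2$ to a limit that we write as $\sqrt{M_0}\,q$.

By Eq. (D1), $\rho\to M_0$ and $\rho\xi\to M_0q$, weakly in $L^1_{\rm loc}$. Define $G^\gamma=T\rho/(\delta M_0)$ minus a constant. It satisfies

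$$
G^\gamma_w=\frac{\rho\xi+(1-\delta w)\rho}{M_0},\qquad
w\,\partial_\theta G^\gamma-\kappa\cos\theta\,G^\gamma_w=\frac{(\rho\xi)_w}{M_0}.
$$

The first equation bounds $G_w^\gamma$ in $L^1_{\rm loc}$. Integrate the second against a bump function $e(w)$ with $\int we\,dw=1$. This bounds the $\theta$ derivative of $\int weG^\gamma dw$ in $L^1$.

For a suitable choice of the constant, $G^\gamma$ is therefore bounded in $L^1_{\rm loc}$. A subsequence converges in distributions to a solution $G$ of Eq. (12), with $G_w=1+q$. This solution is smooth [17].

Now use Eq. (C1) with $\ell=\sqrt k$. In the inner variables, $|\psi|\le C'/(1+w^2)$. By Eq. (D1), $u\psi$ converges strongly in $L^2$. Keeping the name $\psi$ for its limit, we obtain

$$
\frac\Delta\delta\to-M_0\int\overline{q\psi}\,dw . \tag{D2}
$$

*Uniqueness and evaluation.* Let $\chi_R=1-\sigma[(w^2/2+\kappa\sin\theta)/R^2]$. The transport operator in Eq. (12) annihilates $\chi_R$. For large $R$, its $w$ derivative is at most $C/R$ and is supported in $R\le|w|\le3R$.

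If $g$ is smooth and $g_w\in L^2$, then $\overline{g^2}=o(|w|)$. It follows that $\|g\,\partial_w\chi_R\|\to0$.

Let $g$ be the difference of two solutions of Eq. (12). Multiplying its equation by $g\chi_R$ and integrating removes the transport terms. Letting $R\to\infty$ gives $g_w=0$, and the equation then shows that $g$ is constant.

Next let $g=G-\Phi$, where $\Phi$ is the function of Appendix C in the inner variables. Then $g_w=q+\psi$, and the transport operator maps $g$ to $q_w$. The same calculation gives $\int\overline{q(q+\psi)}\,dw=0$.

The limit in Eq. (D2) is thus $M_0\|q\|^2=M_0\kappa\mathcal R(\kappa)$, independently of the subsequence. It is positive, because $q=0$ would imply $w\,\partial_\theta G=\kappa\cos\theta$ for all $w$.

*Uniformity.* Since $X=\gamma\Delta/k$, we have proved Eq. (13) along every sequence on which $(T,\kappa)$ converges in $(0,\infty)^2$. This implies that $\mathcal R$ is continuous and that the convergence is uniform on compact sets.

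Equation (11) at $T=1$ gives $\mathcal R\le C\min(\kappa,\kappa^{-1/2})$. Outside a sufficiently large compact set, the leading term in the bracket of Eq. (13) is therefore arbitrarily small. By Eq. (11), so is $\gamma^{-2/3}X$ when $\gamma$ is small. This completes the proof of Eq. (13).
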